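\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemm}{Lemma}[section]
\newtheorem{prop}[lemm]{Proposition}
\theoremstyle{definition}
\newtheorem{rema}[lemm]{Remark}
\newtheorem{ques}[lemm]{Question}

\newcommand{\C}{\mathbb{C}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\z}{\mathbb{Z}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Bir}{\mathrm{Bir}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\id}{\mathrm{id}}

\title[Embeddings of $\mathrm{SL}(2,\mathbb{Z})$: short proofs]{Short proofs for the Blanc--D\'eserti embeddings of $\mathrm{SL}(2,\mathbb{Z})$ into the Cremona group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Short proofs of the two theorems of Blanc and D\'eserti on embeddings of $\SL(2,\z)$ into the Cremona group are given. Preservation of the type is deduced from winding numbers on an invariant torus. The hyperbolic embeddings preserving a smooth cubic are built from the group law of the cubic, and one intersection number shows that they are faithful and hyperbolic.

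One value in the second theorem is corrected: when the group acts on the cubic by a translation of order $3$, blowing up $10$ points is never enough. An example with $12$ points, the least possible number, is provided.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of D\'eserti \cite{De}, the group $\SL(n,\z)$ has no embedding into the complex Cremona group $\Bir(\p^2)$ when $n\ge 4$, and has only linear ones, up to conjugacy, when $n=3$. Blanc and D\'eserti \cite{BD} showed in two theorems that the case $n=2$ is much richer. This note gives simpler proofs of both.

Each element of $\SL(2,\z)$ or of $\Bir(\p^2)$ is elliptic, parabolic or hyperbolic (\emph{see} \S\ref{Sec:Reminders}). An embedding \emph{preserves the type} if it respects this trichotomy, and is \emph{hyperbolic} if all elements of infinite order have hyperbolic images. We write
\begin{align*}
R&=\begin{bmatrix}1&1\\0&1\end{bmatrix}, &
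S&=\begin{bmatrix}0&1\\-1&0\end{bmatrix}, &
\theta_s\left(\begin{bmatrix}a&b\\c&d\end{bmatrix}\right)&=(x^ay^b,x^cy^d).
\end{align*}
The first theorem deforms the standard embedding $\theta_s$.

\begin{thm}[\emph{see} \S\ref{Sec:Type}]\label{Thm:Type}
For every real number $\varepsilon>0$, the formulas
\begin{align*}
\theta_\varepsilon(S)&=(y,-x), & \theta_\varepsilon(R)&=\left(\frac{x+\varepsilon y}{\varepsilon+xy},\varepsilon y\right)
\end{align*}
define an embedding $\theta_\varepsilon\colon\SL(2,\z)\to\Bir(\p^2)$ which preserves the type, and $\theta_1$ is conjugate to $\theta_s$. If $\varepsilon'\notin\{\varepsilon,1/\varepsilon\}$, the images of $\theta_\varepsilon$ and $\theta_{\varepsilon'}$ are not conjugate in $\Bir(\p^2)$.
\end{thm}

The proof in \cite{BD} follows the orbits of the base-points, and then computes the degree of every word by induction. We observe instead that $\theta_\varepsilon(M)$ preserves a real torus and acts on its homology by the matrix $M$. This gives the injectivity and the lower bound on the degrees at once.

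The second theorem concerns groups of automorphisms of surfaces.

\begin{thm}[\emph{see} \S\ref{Sec:Hyp}]\label{Thm:Hyp}
Set $(n_1,n_2,n_3)=(12,12,10)$. For $i=1,2,3$, there are a hyperbolic embedding $\theta_{h,i}\colon\SL(2,\z)\to\Bir(\p^2)$ and a smooth cubic $\Gamma\subset\p^2$, preserved by the image $G_i$ of $\theta_{h,i}$, such that:
\begin{itemize}
\item on $\Gamma$, the group $G_1$ acts trivially, $G_2$ acts through a translation of order $3$, and $G_3$ acts through an automorphism of order $3$ with fixed points;
\item $G_i$ acts by automorphisms on the blow-up $X_i$ of $n_i$ distinct points of $\Gamma$;
\item the only $G_i$-invariant curve of $X_i$, irreducible or not, is the strict transform of $\Gamma$, and every orbit outside this curve is finite or Zariski dense.
\end{itemize}
For $i=1,2$ every smooth cubic occurs, which gives infinitely many conjugacy classes of embeddings.
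\end{thm}

In \cite[Theorem 2]{BD} the numbers of points are $12,10,10$. The middle value cannot be attained.

\begin{prop}[\emph{see} \S\ref{Sec:Ten}]\label{Prop:Ten}
Let $X\to\p^2$ be the blow-up of $n$ points, possibly infinitely near, of a smooth cubic $\Gamma$. If an automorphism of $X$ of order $3$ acts on the strict transform of $\Gamma$ by a non-trivial translation, then $3$ divides $n$. If moreover $X$ has a hyperbolic automorphism, then $n\ge 12$.
\end{prop}

\begin{rema}
The proposition applies to $\theta_{h,2}(RS)$, so the value $n_2=12$ is optimal. In the last proof of \cite{BD}, the generator of order $6$ is lifted to the blow-up of four further points on the ground that it fixes $\Gamma$ pointwise, and this holds only for $i=1$. Our examples for $i=2,3$ are therefore different from those of \cite{BD}. Apart from the value of $n_2$, and from the tacit hypothesis $\varepsilon'\ne\varepsilon$, Theorems~\ref{Thm:Type} and~\ref{Thm:Hyp} make the same assertions as the original ones.
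\end{rema}

\begin{ques}
Can the case $i=1$ be realised with $10$ points?
\end{ques}

For Theorem~\ref{Thm:Hyp} we keep the plan of \cite{BD}: two automorphisms of finite order are glued along an involution that fixes $\Gamma$, using elementary links between quartic del Pezzo surfaces. Here each link is an addition on $\Gamma$, so that no classification of involutions or of automorphisms of del Pezzo surfaces is needed. The matrices and the inductive systems of inequalities of \cite{BD} are replaced by the single inequality of Lemma~\ref{Lem:PingPong}.

\medskip

Let us close with the other sources of our arguments. Bounding degrees from below by winding numbers on an invariant torus is an idea that Pujals and Roeder used for two-dimensional Blaschke products \cite[Proposition 3.1]{PR}. Birational diffeomorphisms of the torus are also studied in \cite{Mo} and \cite[\S 5.1]{SBJ}. Reading automorphisms of a rational surface on an anticanonical curve is a classical method (\emph{see} \cite{Ha,Mc}). The maps of finite order that fix an elliptic curve, which we construct again in \S\ref{Sec:Generators}, are classified in \cite{Bl}. Finally, Lemma~\ref{Lem:PingPong} is a linear form of Klein's ping-pong argument with three disjoint half-spaces.

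\section{Reminders on $\SL(2,\z)$ and $\Bir(\p^2)$}\label{Sec:Reminders}

\subsection{The group $\SL(2,\z)$}
It is generated by $S$ and $RS$, with the relations
\[S^4=(RS)^3=1,\qquad S^2(RS)=(RS)S^2.\]
Its quotient by $S^2=-1$ is thus $\z/2\z*\z/3\z$. An element of finite order is called \emph{elliptic}, and is conjugate to a power of $S$ or of $-RS$. An element of infinite order is conjugate, up to sign, to a non-empty product of factors $S(RS)^{\pm1}$. It is \emph{parabolic} if it is conjugate to $\pm R^k$ for some $k\neq0$. Otherwise it is \emph{hyperbolic}, and has an eigenvalue of modulus $>1$.

\subsection{Growth of degrees}
A map $f\in\Bir(\p^2)$ is \emph{elliptic} if the sequence $\deg f^n$ is bounded, \emph{parabolic} if it grows linearly or quadratically, and \emph{hyperbolic} if it grows exponentially. The type of growth is invariant under conjugation. We use two standard facts \cite{DF}. A map with linear growth preserves a unique fibration, which is rational. An automorphism of a smooth projective rational surface is hyperbolic if and only if its spectral radius on the Picard group is $>1$.

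\section{Embeddings preserving the type}\label{Sec:Type}

\begin{proof}[Proof of Theorem~\ref{Thm:Type}]
The homography $c(x)=\frac{1+x}{1-x}$ sends the extended imaginary axis onto the unit circle, and satisfies
\[c(-x)=\frac1{c(x)},\qquad c\left(\frac{x+y}{1+xy}\right)=c(x)c(y).\]
Define a homography $m$ by $m(c(x))=c(\varepsilon x)$. It commutes with $X\mapsto 1/X$ and, since $\varepsilon>0$, it preserves the unit circle and its orientation. In the coordinates $(X,Y)=(c(x),c(y))$, the two maps of the statement become
\[\theta(S)=(Y,1/X)=\theta_s(S),\qquad \theta(R)=\big(m^{-1}(X)\,Y,\ m(Y)\big).\]
For $\varepsilon=1$ this is $\theta_s$. In general $\theta(R)\theta(S)=\psi\,\theta_s(RS)\,\psi^{-1}$, where $\psi=(X,m(Y))$ commutes with $\theta_s(S^2)$. The relations of $\SL(2,\z)$ therefore hold, and $\theta$ is a homomorphism.

\smallskip
\emph{The invariant torus.} The maps $\theta_s(M)$ and $\psi^{\pm1}$ are defined at every point of the torus $T=\{|X|=|Y|=1\}$, and preserve it. They act on $H_1(T,\z)=\z^2$ by $M$ and by the identity respectively. Hence every $\theta(M)$ is defined along $T$ and acts on $H_1(T,\z)$ by $M$. In particular $\theta$ is injective.

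Write $\theta(M)=(F_1,F_2)$. The entries of $M$ are then the winding numbers of the rational functions $F_i(X,1)$ and $F_i(1,Y)$ along the unit circle. Such a winding number counts zeros minus poles in the unit disc, so its absolute value is at most the degree of the function. Thus
\begin{equation}\label{Eq:Winding}
\deg\theta(M)\ge\max_{i,j}|M_{ij}|.
\end{equation}

\emph{The type.} Elliptic matrices have images of finite order. Applied to $M^n$, inequality \eqref{Eq:Winding} gives exponential growth if $M$ is hyperbolic, and at least linear growth if $M$ is parabolic. In the latter case the growth is exactly linear. Indeed, $\theta_\varepsilon(S^2)=(-x,-y)$, and for $n\ge1$ the first coordinate of $\theta_\varepsilon(R^n)$ is a homography in $x$ whose matrix is a product of $n$ matrices of degree $1$ in $y$. This gives $\deg\theta_\varepsilon(\pm R^{\pm n})\le n+2$.

\smallskip
\emph{Conjugacy.} Suppose that the images of $\theta_\varepsilon$ and $\theta_{\varepsilon'}$ are conjugate. The parabolic map $\theta_\varepsilon(R)$ is then conjugate to some $\theta_{\varepsilon'}(\pm R^k)$ with $k\ne0$. The only fibration preserved by either map is $(x,y)\mapsto y$, so the homographies $y\mapsto\varepsilon y$ and $y\mapsto\pm\varepsilon'^ky$ are conjugate. As $\varepsilon,\varepsilon'>0$, it follows that $\varepsilon$ is an integral power of $\varepsilon'$. By symmetry $\varepsilon'$ is an integral power of $\varepsilon$, whence $\varepsilon'=\varepsilon^{\pm1}$.
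\end{proof}

\section{Hyperbolic embeddings whose centre fixes an elliptic curve}\label{Sec:Hyp}

\subsection{Outline, and a criterion for hyperbolicity}
We look for a surface with two automorphisms $\alpha,\beta$ and a class $b$ as in the following lemma. The surfaces are described in \S\ref{Sec:Surfaces}, the automorphisms in \S\ref{Sec:Generators}, and the three examples in \S\ref{Sec:Examples}.

\begin{lemm}\label{Lem:PingPong}
Let $Z$ be a smooth projective rational surface, and let $\alpha,\beta\in\Aut(Z)$ have orders $3$ and $4$, with $\alpha\beta^2=\beta^2\alpha$. Assume that some $b\in\Pic(Z)$ satisfies
\[\beta(b)=-b,\qquad (b+\alpha(b))^2>0.\]
Then $S\mapsto\beta$, $RS\mapsto\alpha$ defines a hyperbolic embedding of $\SL(2,\z)$.
\end{lemm}

\begin{proof}
Let $P\subset\Pic(Z)\otimes\mathbb{R}$ be the component of $\{x^2>0\}$ that contains the ample classes. It is open and invariant under $\Aut(Z)$, and $x\cdot y>0$ for $x,y\in P$ by the Hodge index theorem. Changing the sign of $b$ if needed, we have $b+\alpha(b)\in P$, and hence $b+\alpha^{-1}(b)\in P$. So there is $\kappa>1$ such that both classes $\kappa b+\alpha^{\pm1}(b)$ lie in $P$. For all $x\in P$ we get
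\[\beta\alpha^{\pm1}(x)\cdot b=-x\cdot\alpha^{\mp1}(b)<\kappa\,(x\cdot b).\]
Choose $x\in P$ with $x\cdot b\neq0$. Replacing $x$ by $\beta(x)$ if needed, we have $x\cdot b<0$. If $w$ is a product of $k\ge1$ factors $\beta\alpha^{\pm1}$, then $|w^n(x)\cdot b|\ge\kappa^{kn}|x\cdot b|$ for all $n\geq 1$, so $w$ is hyperbolic. Every element of infinite order thus has a hyperbolic image. The homomorphism is also injective on $\langle S\rangle$ and on $\langle -RS\rangle$, so its kernel is trivial.
\end{proof}

\subsection{The surfaces and their elementary links}\label{Sec:Surfaces}
Let $\Gamma$ be an elliptic curve. For $D\in\Gamma$, the pairs of points $\{x,D-x\}$ are the fibres of a double covering $\Gamma\to\p^1$. For $D_1\ne D_2$ the two coverings have no common fibre, so they embed $\Gamma$ into $\p^1\times\p^1$ as a curve of bidegree $(2,2)$. Let $Q$ be the double cover of $\p^1\times\p^1$ branched along this curve, and identify $\Gamma$ with the ramification curve. Given distinct points $p_1,\dots,p_r\in\Gamma$, we denote by
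\[[D_1,D_2;p_1,\dots,p_r]\]
the blow-up of $Q$ at these points. It contains $\Gamma$, and the covering involution lifts to an involution $\sigma$ which fixes $\Gamma$ pointwise. Let $f_1,f_2$ be the classes of the fibres of the two projections to $\p^1$, and let $E_k$ be the exceptional curve over $p_k$. Then
\[f_i^2=f_i\cdot E_k=0,\qquad f_1\cdot f_2=2,\qquad \Gamma=-K=f_1+f_2-\textstyle\sum E_k.\]

In particular, $Q$ is a del Pezzo surface of degree $4$. Contracting five disjoint $(-1)$-curves sends $Q$ to $\p^2$, and sends $\Gamma$ isomorphically onto a cubic. A $(-1)$-curve of $Q$ has intersection $1$ with $f_1+f_2$, so it lies in a singular fibre of a projection, and meets $\Gamma$ at a point $x$ with $2x\in\{D_1,D_2\}$. This proves the first of three remarks that we shall use.

\begin{itemize}
\item[(A)] If no $2p_k$ belongs to $\{D_1,D_2\}$, the surface is the blow-up of $\p^2$ at $r+5$ distinct points of a smooth cubic, whose strict transform is $\Gamma$.
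\item[(B)] An automorphism which fixes $\Gamma$ pointwise and fixes $f_1,f_2$ is $\id$ or $\sigma$. Indeed, it acts trivially on the bases of both projections.
\item[(C)] The map $x\mapsto-x$ of $\Gamma$ extends to an isomorphism from $[D_1,D_2;p_1,\dots,p_r]$ to $[-D_1,-D_2;-p_1,\dots,-p_r]$ which respects $\sigma$ and the classes $f_i,E_k$. This is clear from the construction.
\end{itemize}

A \emph{model} of a triple $(Z,\sigma,\Gamma)$ is an isomorphism with some $[D_1,D_2;p_1,\dots,p_r]$ which commutes with $\sigma$ and is the identity on $\Gamma$. Each model provides classes $f_i,E_k\in\Pic(Z)$. One obtains other models by exchanging $D_1$ and $D_2$, by reordering the points, and by the following operation.

\begin{lemm}\label{Lem:Link}
Let $p$ be one of the points of a model, and $E$ its exceptional curve. Assume that $D_1$, $D_2$, $D_1+D_2-2p$ are distinct, and that $D_1-p$ is not one of the other points. Then the replacements
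\[D_2\rightsquigarrow D_1+D_2-2p,\qquad p\rightsquigarrow D_1-p\]
give another model of the same surface. Its classes are obtained by the replacements
\[f_2\rightsquigarrow f_1+f_2-2E,\qquad E\rightsquigarrow f_1-E.\]
\end{lemm}

\begin{proof}
The other points can be blown up afterwards, so we assume $r=1$. By hypothesis $q_0=p$, $q_1=D_1-p$ and $q_2=D_2-p$ are distinct. Embed $\Gamma$ into $\p^2$ as a cubic $F=0$ on which these three points are cut out by a line $\ell=0$. This line is transverse to $\Gamma$, so the cubic surface
\begin{equation}\label{Eq:Cubic}
w^2\ell(x,y,z)=F(x,y,z)
\end{equation}
is smooth. The involution $\sigma\colon w\mapsto-w$ fixes the curve $\Gamma=\{w=0\}$ and one further point. The plane $\ell=0$ cuts out the three lines $L_0,L_1,L_2$ that join this point to $q_0,q_1,q_2$.

The projections from $L_2$ and from $L_1$ are $\sigma$-invariant morphisms to $\p^1$, with fibres $L_0+L_1$ and $L_0+L_2$. On $\Gamma$ they induce the coverings given by $q_0+q_1=D_1$ and $q_0+q_2=D_2$. Their product has degree $(L_0+L_1)\cdot(L_0+L_2)=2$. It contracts only $L_0$, because the sum of the two fibres is $-K+L_0$. Contracting $L_0$ therefore gives $Q$, and the cubic surface has the model $[D_1,D_2;p]$, with
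\[(f_1,f_2,E)=(L_0+L_1,\ L_0+L_2,\ L_0).\]
Exchanging the roles of $q_0$ and $q_1$ gives the model $[D_1,q_1+q_2;q_1]$, with classes $(L_0+L_1,\ L_1+L_2,\ L_1)$. This is the model announced.
\end{proof}

We call this operation a \emph{link of type $1$} at $p$. Links of type $2$, which keep $D_2$ and $f_2$, are defined symmetrically.

Performing links of the same type at three of the points, one after the other, will be called a \emph{triple link}. If $E,E',E''$ are the three exceptional curves, we set
\[N=f_1+f_2-E-E'-E'',\qquad d_i=f_i-2N.\]
A triple link does not change $N$. If it has type $1$, it replaces $f_2$ by $3f_1+f_2-2(E+E'+E'')=2N+f_1-f_2$. Hence
\begin{equation}\label{Eq:Triple}
(d_1,d_2)\rightsquigarrow(d_1,d_1-d_2)\ \text{ in type }1,\qquad (d_1,d_2)\rightsquigarrow(d_2-d_1,d_2)\ \text{ in type }2.
\end{equation}

\subsection{Description of $\alpha$ and $\beta$}\label{Sec:Generators}
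We fix generators $\tau,a$ of the $3$-torsion of $\Gamma$, and denote by $t_1,t_2,t_3$ the points of order $2$, in any order. Two points $p_k,p_l$ of a model form a \emph{special pair} if
\[\{p_k-p_l,\ D_1-p_k-p_l,\ D_2-p_k-p_l\}=\{t_1,t_2,t_3\}.\]

\begin{lemm}\label{Lem:Beta}
If a model of $Z$ has a special pair $p_k,p_l$, there is $\beta\in\Aut(Z)$ which fixes $\Gamma$ pointwise, satisfies $\beta^2=\sigma$, and changes the signs of
\[E_k-E_l,\qquad f_1-E_k-E_l,\qquad f_2-E_k-E_l.\]
\end{lemm}

\begin{proof}
An automorphism that fixes $\Gamma$ pointwise lifts to any blow-up of points of $\Gamma$, so we assume $r=2$. Taking $p_1$ as the origin of $\Gamma$, the model reads $[t_1,t_2;0,t_3]$. Perform links of type $1$ at both points, and then links of type $2$ at both points. The successive models are
\[[t_1,t_3;t_1,t_3],\qquad[t_1,t_2;t_1,t_2],\qquad[t_3,t_2;t_3,t_2],\qquad[t_1,t_2;t_3,0].\]
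Writing $H=f_1+f_2-E_1-E_2=-K$, the classes of the last one are $2H-f_1$, $2H-f_2$, $H-E_2$, $H-E_1$. Up to the order of the points, its data are those we started from. We thus get an automorphism $\beta$ which commutes with $\sigma$, fixes $\Gamma$ pointwise, and satisfies
\[\beta(f_i)=2H-f_i,\qquad\beta(E_i)=H-E_i.\]
It changes the signs of the three classes, and $\beta^2\in\{\id,\sigma\}$ by (B). The finite group $\langle\beta,\sigma\rangle$ acts faithfully on the tangent plane at a point of $\Gamma$, hence on the normal line to $\Gamma$, so it is cyclic. As $\beta\notin\{\id,\sigma\}$, this forces $\beta^2=\sigma$.
\end{proof}

\begin{lemm}\label{Lem:Alpha1}
The surface $[\tau,-\tau;a,a+\tau,a-\tau,p_4,\dots,p_r]$ has an automorphism $\alpha$ of order $3$ which commutes with $\sigma$ and fixes $\Gamma$ pointwise. It fixes $N=f_1+f_2-E_1-E_2-E_3$ and $E_4,\dots,E_r$, and acts on the classes $d_i=f_i-2N$ by
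\[\alpha(d_1)=d_2-d_1,\qquad\alpha(d_2)=-d_1.\]
\end{lemm}

\begin{proof}
We may again assume $r=3$. During the triple link of type $1$, the value of $D_2$ is successively $-\tau$, $a$, $-a-\tau$, $-\tau$, and the points become $\tau-a$, $-a$, $-\tau-a$. Exchanging $D_1,D_2$ and reordering the points, we obtain the opposite of the initial data. By (C) and \eqref{Eq:Triple}, there is an automorphism $h$ which commutes with $\sigma$, induces $x\mapsto-x$ on $\Gamma$, and satisfies $h(d_1)=d_1-d_2$ and $h(d_2)=d_1$. It fixes $N=-K$, and $h^3(d_i)=-d_i$. So $h^6\in\{\id,\sigma\}$ by (B), and we take $\alpha=h^4$.
\end{proof}

\begin{lemm}\label{Lem:Alpha2}
Assume that $\varphi\in\Aut(\Gamma)$ has order $3$, that $p_1$, $D_1-p_1$, $D_2-p_1$ form an orbit of size $3$, and that $\{p_2,\dots,p_r\}$ is invariant. Then $\varphi$ extends to an automorphism $\alpha$ of order $3$ of $[D_1,D_2;p_1,\dots,p_r]$ which commutes with $\sigma$. It permutes $E_2,\dots,E_r$ as $\varphi$ permutes the points, and permutes cyclically the classes
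\[L_0=E_1,\qquad L_1=f_1-E_1,\qquad L_2=f_2-E_1.\]
\end{lemm}

\begin{proof}
The surface $[D_1,D_2;p_1]$ is the cubic \eqref{Eq:Cubic}. Since $\varphi$ preserves $\{q_0,q_1,q_2\}$, it comes from a linear map in $x,y,z$ which multiplies $\ell$ and $F$ by constants. Rescaling $w$, we extend it to an automorphism of the cubic which commutes with $\sigma$, and whose cube is $\id$ or $\sigma$. We lift its fourth power to the blow-up of $p_2,\dots,p_r$.
\end{proof}

In the situation of Lemma~\ref{Lem:Alpha2} we have $L_k^2=-1$ and $L_k\cdot L_l=1$ for $k\ne l$, so that
\begin{equation}\label{Eq:Lines}
L\cdot\alpha(L)=m_0^2+m_1^2+m_2^2\qquad\text{for }L=m_0L_0+m_1L_1+m_2L_2.
\end{equation}

\subsection{The three embeddings}\label{Sec:Examples}

\begin{proof}[Proof of Theorem~\ref{Thm:Hyp}]
Let $u,v$ generate the $4$-torsion of $\Gamma$, and let $z\in\Gamma$ have infinite order. In each case we define $X_i$ by a model on which $\alpha$ is visible; the symbols $p_k,f_i,E_k$ refer to this model. Some links then lead to a model with a special pair. Lemma~\ref{Lem:Beta} provides $\beta$, and a class $b$ with $\beta(b)=-b$ and $b^2=-2$. We check two properties:
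\begin{itemize}
\item[$(*)$] $b\cdot\alpha(b)>2$;
\item[$(**)$] if a class $C$ is fixed by $\alpha$ and $\beta$, there is an integer $n$ such that $C\cdot f_1=C\cdot f_2=2n$ and $C\cdot\Gamma\in\{-n,-3n\}$.
\end{itemize}
For $(**)$, note that $C$ is orthogonal to every class whose sign is changed by $\beta$.

\medskip
\noindent\textbf{Case 1.} The curve $\Gamma$ is arbitrary,
\[X_1=[\tau,-\tau;\ a,\ a+\tau,\ a-\tau,\ u-\tau,\ u+2v-\tau,\ z,\ v-z],\]
and $\alpha$ is given by Lemma~\ref{Lem:Alpha1}. Links of type $1$ at $p_6$ and $p_7$ change $D_2$ into $-2z$, and then into $\tau+2v$. As $p_4-p_5=2v$ and $p_4+p_5=\tau+2u+2v$, the pair $p_4,p_5$ is now special. So $\beta$ changes the signs of
\[b=f_1-E_4-E_5\qquad\text{and}\qquad 2f_1+f_2-E_4-E_5-2E_6-2E_7.\]
From $\alpha(f_1)=2N+f_2-f_1$ we get $b\cdot\alpha(b)=6-2=4$.

A class $C$ fixed by $\alpha$ is orthogonal to $d_1$ and $d_2$, so $C\cdot f_i=2n$ with $n=C\cdot N$. If $\beta$ also fixes $C$, then $C\cdot(E_4+E_5)=C\cdot(E_6+E_7)=2n$. Hence $C\cdot\Gamma=n-4n=-3n$.

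\medskip
\noindent\textbf{Case 2.} The curve $\Gamma$ is arbitrary,
\[X_2=[0,\tau;\ \tau,\ u-\tau,\ u,\ u+\tau,\ v-\tau,\ v,\ v+\tau],\]
and $\alpha$ is given by Lemma~\ref{Lem:Alpha2} with $\varphi(x)=x+\tau$. Perform links of type $1$ at $p_2$ and $p_5$, and then a link of type $2$ at $p_3$. These points become $\tau-u$, $\tau-v$ and $u+2v-\tau$, while $(D_1,D_2)$ becomes successively
\[(0,\ 2u),\qquad(0,\ 2u+2v-\tau),\qquad(2v-\tau,\ 2u+2v-\tau).\]
The points $\tau-u$ and $\tau+u$ have difference $2u$ and sum $-\tau$, so they now form a special pair. Their classes are $f_1-E_2$ and $E_4$, and $f_2$ has become $2f_1+f_2-2E_2-2E_5$. So $\beta$ changes the signs of
\[f_1-E_2-E_4\qquad\text{and}\qquad b=f_1+f_2-E_2-E_4-2E_5.\]
Since $f_1+f_2=2L_0+L_1+L_2$, formula \eqref{Eq:Lines} gives $b\cdot\alpha(b)=6-1=5$.

A class $C$ fixed by $\alpha$ has the same intersection $n$ with $L_0,L_1,L_2$, so $C\cdot f_i=2n$. It also has the same intersection with $E_2,E_3,E_4$, and with $E_5,E_6,E_7$. If $\beta$ fixes $C$, both of these numbers equal $n$. Hence $C\cdot\Gamma=4n-7n=-3n$.

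\medskip
\noindent\textbf{Case 3.} Let $\omega=e^{2\pi\mathbf{i}/3}$ and $\Gamma=\C/\z[\omega]$. The map $\varphi(x)=\omega x$ fixes $0$ and permutes $t_1,t_2,t_3$ cyclically. We take
\[X_3=[t_1,t_2;\ t_3,\ 0,\ z,\ \omega z,\ \omega^2z],\]
with $\alpha$ given by Lemma~\ref{Lem:Alpha2}. Perform three triple links at the last three points, of types $1$, $2$ and $1$. Using $1+\omega+\omega^2=0$ and \eqref{Eq:Triple}, with $N=f_1+f_2-E_3-E_4-E_5$, we find:
\[\begin{array}{c|c|c}
(D_1,D_2)&\text{last three points}&\text{classes }d_i\\ \hline
(t_1,t_3)&t_1-\omega^kz&(d_1,\ d_1-d_2)\\
(t_2,t_3)&t_2+\omega^kz&(-d_2,\ d_1-d_2)\\
(t_2,t_1)&-\omega^kz&(-d_2,\ -d_1)
\end{array}\]
All these links are allowed: modulo torsion, the three points are $\pm\omega^kz$, and inside each triple link the varying $D_i$ passes through the distinct non-zero values $\mp2z$ and $\pm2\omega^2z$.

In the last model the pair $t_3,0$ is special, and $f_2$ has become $4N-f_1$. So $\beta$ changes the signs of $E_1-E_2$ and of
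\[b=4N-f_1-E_1-E_2=6L_0+3L_1+4L_2-E_2-4(E_3+E_4+E_5).\]
By \eqref{Eq:Lines}, $b\cdot\alpha(b)=61-1-48=12$.

A class $C$ fixed by $\alpha$ has the same intersection $n$ with $L_0,L_1,L_2$, so $C\cdot f_i=2n$. If $\beta$ fixes $C$, then $C\cdot E_2=C\cdot E_1=n$ and $C\cdot N=n$. Hence $C\cdot\Gamma=n-2n=-n$.

\medskip
\noindent\textbf{Conclusion.} By (A), the surface $X_i$ is the blow-up of $n_i$ distinct points of a smooth plane cubic isomorphic to $\Gamma$. By $(*)$ we have $(b+\alpha(b))^2=2\,b\cdot\alpha(b)-4>0$, so Lemma~\ref{Lem:PingPong} gives a hyperbolic embedding $\theta_{h,i}$ with image $G_i=\langle\alpha,\beta\rangle$. As $\beta$ fixes $\Gamma$ pointwise, the action on $\Gamma$ is generated by $\alpha$, and is the one required.

Suppose that some invariant curve differs from $\Gamma$. Removing $\Gamma$ from it if necessary, we get an invariant curve $C$ that does not contain $\Gamma$. Then $C\cdot f_1\ge0$ and $C\cdot\Gamma\ge0$, so $n=0$ in $(**)$. From $C\cdot f_1=C\cdot f_2=0$ we see that $C$ is a union of curves $E_k$. Each of them meets $\Gamma$, which contradicts $C\cdot\Gamma=0$. If an orbit outside $\Gamma$ were neither finite nor dense, the one-dimensional part of its Zariski closure would be such a curve $C$. The assertion on orbits follows.

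For $i=1,2$ the curve $\Gamma$ is arbitrary, and isomorphic smooth cubics are projectively equivalent, so every smooth cubic occurs. Finally, $\Gamma$ is the only non-rational curve fixed pointwise by the central involution $\sigma$ of $G_i$. Birational maps of smooth surfaces contract only rational curves, so non-isomorphic cubics give non-conjugate groups.
\end{proof}

\subsection{The number of points in the case of a translation}\label{Sec:Ten}
We use the holomorphic Lefschetz formula \cite[Chapter 3, \S4]{GH}. For an automorphism $\alpha$ of a smooth projective rational surface whose fixed points are all non-degenerate, it reads
\[\sum_{\alpha(x)=x}\frac1{\det(1-d\alpha_x)}=1.\]

\begin{proof}[Proof of Proposition~\ref{Prop:Ten}]
Call the automorphism $\alpha$. The strict transform of $\Gamma$ is anticanonical, so $X$ carries a rational $2$-form $\Omega$, unique up to a scalar, with a simple pole along this curve and no other zero or pole. The residue of $\Omega$ is a non-zero holomorphic form on $\Gamma$, and is thus invariant under translations. Therefore $\alpha^*\Omega=\Omega$.

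The fixed points of $\alpha$ lie outside the curve. At each of them $d\alpha$ thus has determinant $1$ and order $3$, so its eigenvalues are $\omega$ and $\omega^2$. Each fixed point contributes $1/\big((1-\omega)(1-\omega^2)\big)=1/3$ to the Lefschetz formula, so there are exactly three of them. Since $\langle\alpha\rangle$ acts freely on their complement, the Euler characteristic $n+3$ of $X$ is divisible by $3$.

If $n\le9$, the intersection form is negative semi-definite on $K_X^\perp$, and no automorphism of $X$ is hyperbolic. This gives the last assertion.
\end{proof}

\end{document}
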